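\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbf E}

\begin{document}

\title{Cluster numbers in the Potts model beyond the Cardy-Peschel formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean number of critical Potts clusters that meet a large polygonal contour
contains a logarithmic term generated by the corners. For Fortuin-Kasteleyn (FK)
clusters its coefficient has been thought to follow from the Cardy-Peschel formula,
and for spin clusters its measured value has remained unexplained. Starting from the
convergence of FK loops to the conformal loop ensemble, we derive the FK coefficient
for $1\le Q\le4$ and every polygonal contour, in terms of a Fredholm determinant
averaged over loop shapes. It has the Cardy-Peschel form only at $Q=1$. For
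$1<Q\le4$ that form holds for at most finitely many opening angles of a sheared
square, whatever amplitude is chosen. For spin clusters in the scaling limit with
$1<Q<4$, the bulk coefficient is an explicit multiple of the FK one, and at a free
boundary it is exactly $Q$ times the value obtained by analytic continuation.
\end{abstract}

\maketitle

\section{Introduction}

The $Q$-state Potts model \cite{wu} is the standard setting in which a thermal phase
transition can be read as a geometric one. The representation of Fortuin and
Kasteleyn (FK) \cite{fk} turns its spin correlations into connectivities of random
clusters. On the square lattice the transition is continuous for $1\le Q\le4$
\cite{dst}, and the critical cluster boundaries were long expected to converge to a
conformal loop ensemble (CLE) \cite{sheffield}, whose loops look locally like
Schramm-Loewner evolution (SLE). This was proved for $Q=2$ \cite{ks} and, in recent
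preprints, for $Q=4$ \cite{averous} and for the whole range \cite{openai}.

A simple probe of this geometry is the number $N_\Gamma$ of clusters that meet a
contour $\Gamma$ of size $L$. Besides a term linear in $L$, its mean contains a
corner term $b_\Gamma\ln L$. For percolation, Kov\'acs, Igl\'oi and Cardy \cite{kic}
obtained $b_\Gamma$ from the corner free energy of Cardy and Peschel \cite{cp}; see
Ref.~\onlinecite{vdbc} for rigorous results and Ref.~\onlinecite{tomo} for
applications. Kov\'acs, El\c{c}i, Weigel and Igl\'oi \cite{kewi} extended the
prediction to FK clusters at general $Q$:
\be
b_\Gamma=\beta(Q)A_\Gamma,\qquad
A_\Gamma=-\frac1{24}\sum_j\Big(\frac{\pi}{\gamma_j}-\frac{\gamma_j}{\pi}\Big).
\label{old}
\ee
Here $\beta=Q\,dc/dQ$, $c$ is the central charge, and $\gamma_j$ runs over the angles
of all sectors at all vertices. Their simulations for $Q\le3$ support
Eq.~\eqref{old} to within errors of about one percent in the best cases, and we know
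of no later work that questions it. We show here that it is not exact for any
$1<Q\le4$, and we derive the formula that replaces it.

For clusters of like spins, Ref.~\onlinecite{kewi} found amplitudes that disagree with
the usual analytic continuation of the FK values, both in the bulk and at a free
boundary, and left them unexplained. A similar discrepancy in the three-point
connectivity \cite{dpsv} was resolved by Cai, Liu, Wu and Zhuang \cite{clwz}, who
identified the intensity measure of spin cluster boundaries. We combine their result
with a count of FK clusters to obtain the exact ratio of the two bulk amplitudes, and
we calculate the boundary amplitude directly.

Section~\ref{sec:model} defines the problem, lists the known results that we use and
states the new ones. Section~\ref{sec:results} contains the derivations, and
Sec.~\ref{sec:disc} discusses what remains open.

\section{Cluster numbers in the Potts model}
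\label{sec:model}

We work with the critical random-cluster model on the infinite square lattice, with
$p=\sqrt Q/(1+\sqrt Q)$ and $1\le Q\le4$, and write
\be
Q=2+2\cos\frac{\pi g}2,\qquad c=1-\frac{3(4-g)^2}{2g},\qquad \frac83\le g\le4 .
\ee
Thus $0<c\le1$ for $Q>1$. Each cluster is drawn as the closed region between its
medial loops. A contour $\Gamma$ is a connected union of finitely many segments that
meet only at their endpoints. It is dilated by $L$, and $\langle N_\Gamma\rangle$
includes an average over its position in a unit cell.

Equation~\eqref{old} was obtained by differentiating, with respect to $Q$, the free
energy of a system whose spins on $\Gamma$ are fixed [Eq.~(7) of
Ref.~\onlinecite{kewi}]. That derivative is an average with the additional weight
$Q^{-N_\Gamma}$, so it is a bulk average only at $Q=1$. We stay in the bulk ensemble
and use the following four facts.

(i) \emph{Scaling limit.} The rescaled medial loops converge in law to whole-plane
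CLE$_{16/g}$, in the sense that the loops above any fixed diameter can be matched one
to one with uniformly close curves \cite{openai}.

(ii) \emph{Loop measure.} The intensity of these CLE loops is a multiple of the
SLE$_{16/g}$ loop measure. That of their outer boundaries is a multiple of the
SLE$_g$ loop measure (Theorems 1.1 and 1.2 of Ref.~\onlinecite{acsw}). The
\emph{filling} $K$ of a loop is the closed region inside its outer boundary. By
self-duality half of the loops are outer loops of clusters, so we let $\mu$ be half
the intensity of all fillings. It is invariant under translations, rotations and
dilations.

(iii) \emph{Conformal restriction.} For bounded simply connected domains $U$, the
measures $1_{K\subset U}\,e^{c\Lambda^*(K,U^c)/2}\mu(dK)$ are carried into each other
by conformal maps \cite{kont,zhan}. Here
$\Lambda^*=\lim_{R\to\infty}(\Lambda_R-\ln\ln R)$, and $\Lambda_R$ is the mass of
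oriented Brownian loops in the disc of radius $R$ that meet both sets \cite{fl}.

(iv) \emph{Crossing bounds.} Uniformly in the scale, the probability $P$ of an open
crossing of an annulus with radii $r$ and $R\ge2r$ is bounded away from one and is at
most $C(r/R)^a$, with $a>0$. For a rectangle of aspect ratio $t$, crossed the long
way, it is at most $Ce^{-at}$ \cite{dst}. The probability that $n$ distinct clusters
cross is at most $P^n$. Indeed, once some clusters have been explored, the rest of the
lattice has free boundary conditions and is dominated by the bulk measure. By Fatou's
lemma the resulting bounds on mean numbers also hold for $\mu$.

Let $w$, $\ell$ and $D$ be the height, horizontal length and diameter of $K$, and let
$z$ be the lower left corner of its bounding box. Writing $K=z+w\hat K$, the
invariances of $\mu$ give
\be
\mu(dK)=\cA\,d^2z\,\frac{dw}{w^3}\,\mathbf P(d\hat K).
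\label{mu}
\ee
The law $\mathbf P$, with mean $\E$, describes SLE$_g$ loop shapes of unit height. By
the rectangle bound in (iv), $\cA$ is finite and the length $\hat\ell$ of $\hat K$
has an exponential tail.

For a smoothly bounded $K$ with $w<2\pi$, define
\be
Z(K)=\det(1+\cE_K\cG)^{-1/2},\qquad
\cG(d)=-\ln\Big|\frac{\sinh(d/2)}{d/2}\Big| .
\label{Z}
\ee
Here $\cG$ acts on $\partial K$ with kernel $\cG(z-z')$. The form $\cE_K(f)$ is
$1/2\pi$ times the Dirichlet energy of the bounded harmonic extension of $f$ to both
sides of $\partial K$. Thus $Z$ compares the Coulomb interaction of neutral charges on
$\partial K$ in the cylinder $\mathbb C/2\pi i\mathbb Z$ with that in the plane.
Related determinants describe critical Casimir forces \cite{bek} and the Loewner
energy \cite{wang}. For rough $K$ we take the limit along exterior equipotentials,
which is shown below to exist. Finally, set
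\be
\Phi(\theta)=\E\big[Z(\theta\hat K)^c\big],\qquad
f(\gamma)=\frac1{2\gamma}+\int_0^\gamma(\gamma-\theta)\,
\frac{\Phi(\theta)-1}{\theta^3}\,d\theta .
\ee

\medskip\noindent\textbf{Result 1.} \emph{For $1\le Q\le4$ and every contour,
$\langle N_\Gamma\rangle=\sigma_\Gamma L+b_\Gamma\ln L+o(\ln L)$, where
$\sigma_\Gamma$ is a constant and}
\be
b_\Gamma=\sum_jF(\gamma_j),\qquad
F(\gamma)=\cA\Big[\frac\gamma\pi f(\pi)-f(\gamma)\Big].
\label{new}
\ee

The amplitude is $\cA=\nu_{\rm FK}/\E[\mathrm{area}(\hat K)]$, with $\nu_{\rm FK}$
given in Eq.~\eqref{nuFK}. At $Q=1$ we have $\Phi\equiv1$, and Eq.~\eqref{new} takes
the form of Eq.~\eqref{old} with $\beta=12\cA/\pi$.

\medskip\noindent\textbf{Result 2.} \emph{Let $1<Q\le4$, and let $\beta$ be any real
number. Then $b_\Gamma=\beta A_\Gamma$ holds for at most finitely many opening angles
$0<\gamma\le\pi/2$ of a sheared square.}

\medskip
In the continuum, spin clusters are defined by coloring the CLE clusters
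independently \cite{msw,clwz}. We count the clusters of one color, chosen with
probability $1/Q$, and multiply by $Q$. The coefficient $b^{\rm spin}$ is defined
from their intensity by Eq.~\eqref{bJ} below, or by its one-dimensional version at a
boundary.

\medskip\noindent\textbf{Result 3.} \emph{Let $1<Q<4$. For every contour in the bulk,}
\be
b_\Gamma^{\rm spin}=\mathcal R(Q)\,b_\Gamma,\qquad
\mathcal R(Q)=-\frac{g\sin(8\pi/g)}{4\sin(\pi g/2)} .
\label{ratio}
\ee
\emph{For a segment of a free boundary,}
\be
b^{\rm spin}=Q\,\frac{4-g}{4\pi}\,\sin\frac{8\pi}g .
\label{bdry}
\ee

Results 1 and 2 concern the lattice model. Result 3 is a continuum statement. The
argument of Sec.~\ref{sec:shapes} transfers it to the lattice provided that spin
clusters obey the analogues of (i) and (iv), which we do not prove.

\section{Analytical results}
\label{sec:results}

For a dilation invariant family of sets, the \emph{number per scale} is the
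$\mu$-mass of those with $1\le s(K)<e$. Here $s$ is any positive function that is
homogeneous of degree one, and by dilation invariance its choice is immaterial. If
$\psi$ is translation invariant and homogeneous of degree two, we write
$[\psi]=\cA\,\E\,\psi(\hat K)$. This is the integral of $\psi$ per unit area and per
scale, so it is unchanged when the argument of $\psi$ is rotated. In particular
$[w^2]=\cA$. The letter $C$ denotes positive constants that may change from line to
line.

\subsection{Shapes of the contours}
\label{sec:shapes}

Let $\mu_0$ be the intensity per unit area of the outer loops $\omega$ of lattice
clusters, taken modulo translation. If a cluster meets the contour but its outer loop
does not, that loop surrounds the contour. At most one cluster is of this kind. Up to
an error of at most one, $\langle N_\Gamma\rangle$ is therefore the $\mu_0$-integral
of the area of $\{z:(\omega+z)\cap L\Gamma\ne\emptyset\}$.

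Fix $\varepsilon$ so small that a loop with $D<\varepsilon L$ is shorter than every
edge and can meet several edges only if they share a vertex. By (iv),
$\mu_0(D\ge r)=O(r^{-2})$, and loops with $D\ge\varepsilon L$ contribute $O(1)$.

For a vertex $v$, draw rays from the origin in the directions of its edges. Let
$n_v(\omega)$ be the number of these rays met by $\omega$, and put
\be
J_v(\omega)=\int\big(n_v(\omega+z)-1\big)_+\,d^2z .
\ee
For an edge $e$, define $J_e$ in the same way from the two opposite rays parallel to
$e$. These functions are $O(D^2)$ and depend only on the filling of $\omega$.

If $\omega$ meets a line in a set of span $s$, the translations along the line that
bring it into contact with a longer segment of length $L|e|$ have measure $L|e|+s$.
Integrating over parallel lines gives $L|e|w_e+J_e$, where $w_e$ is the width of
$\omega$ normal to $e$. After subtracting multiple counts, the required area for
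$D<\varepsilon L$ is exactly
\be
L\sum_e|e|\,w_e+\sum_eJ_e-\sum_vJ_v .
\ee
The first term integrates to $\sigma_\Gamma L+O(1)$, with
$\sigma_\Gamma=\sum_e|e|\int w_e\,d\mu_0$.

The integral of $J_v$ over $r\le D<er$ is the mean of $\sum(n_v-1)_+$ over the outer
loops with diameters in this range. By duality it is half the same mean over all
loops. We rescale by $1/r$ and apply (i). Almost surely no limiting loop passes
through the origin, has diameter $1$ or $e$, or has a local extremum of the normal
coordinate on one of the rays. This follows from the invariances of the intensity,
since a continuous function has only countably many local extreme values. The sum is
thus almost surely continuous at the limit, and by (iv) it is uniformly integrable.
Hence the integral tends to $[J_v]$, and likewise for $J_e$. Adding the $\ln L+O(1)$
scales gives the expansion in Result~1, with
\be
b_\Gamma=\sum_e[J_e]-\sum_v[J_v].
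\label{bJ}
\ee

\subsection{Clusters on the cylinder}

A filling that avoids some ray from the origin is the image under $z\mapsto e^z$ of a
set $K$ with $w<2\pi$. Choose a rectangle $U\supset K$ of height below $2\pi$. By
(iii), the pullback of $\mu$ has density $e^{cu(K)}$ with respect to $\mu$, where
\be
2u(K)=\Lambda^*(K,U^c)-\Lambda^*\big(e^K,(e^U)^c\big).
\ee
This expression is continuous along decreasing sequences of compact sets, by
dominated convergence for the Brownian loop measure.

We claim that $u=\ln Z$. For smooth $K$ one has
$\Lambda_R(K,U^c)=\ln\det(G_RG_U^{-1})$, where the Dirichlet Green functions of the
disc and of $U$ act on $\partial K$ (Sec.~2 of Ref.~\onlinecite{dubedat}). The
function $G_U$ is conformally invariant and cancels in $u$. Moreover,
\[
G_R(e^z,e^{z'})-G_R(z,z')=\cG(z-z')-\tfrac12\mathrm{Re}(z+z')+O(R^{-2}).
\]
As $R\to\infty$, the inverse of $G_R$ on $\partial K$ tends to $\cE_K$. This form
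annihilates constants, so the second term drops out and Eq.~\eqref{Z} follows.
Together with Eq.~\eqref{mu}, this shows that the number per scale of fillings whose
argument covers the interval $[\varphi,\varphi+\theta]$, $\theta<2\pi$, has density
\be
\cA\,\Phi(\theta)\,\theta^{-3}\,d\varphi\,d\theta .
\label{angle}
\ee

We need four deterministic properties of $u$. Write $z=x+iy$ and
$\dot u(K)=\partial_su(sK)|_{s=1}$.
\begin{itemize}
\item[(a)] If $D\le1$, then $u=\chi/24+O(D^4)$, where $\chi=\cE_K(y)-\cE_K(x)$ and
$|\chi|\le D^2$.
\item[(b)] If $w\le w_0<2\pi$, then $u(sK)$ extends holomorphically to a disc around
$s=1$, on which $|u(sK)-u(K)|\le C|s-1|(1+\ell)$. The disc and $C$ depend only on
$w_0$.
\item[(c)] Always $\dot u\ge-\ell/12$.
\item[(d)] There are $\epsilon_0,\delta_0>0$ such that, if $w=2\pi-\epsilon$ with
$0<\epsilon<\epsilon_0$ and two points $z_\pm\in K$ satisfy
$|z_+-z_--2\pi i|<8\epsilon$, then $\dot u\ge\delta_0/\epsilon-\ell/12$.
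\end{itemize}
It suffices to prove these for smooth $K$. The bounds are uniform, and by (b) and
Montel's theorem $\dot u$ converges along equipotentials. The quantity $\chi$
converges because $\cE_K(x)$ and $\cE_K(y)$ are monotone in $K$.

\emph{Proof of (a).} Place the origin in $K$ and expand $\cG$ in powers of $z$ and
$z'$. Comparison with the disc of radius $D$ gives
$\cE_K(\mathrm{Re}\,e^{i\varphi}z^n)\le nD^{2n}$. The quadratic part of $\cG$ is
equivalent to $(xx'-yy')/12$ and has trace norm $O(D^2)$ relative to $\cE_K$. The
remainder has trace norm $O(D^4)$. Expanding the logarithm of the determinant gives
(a).

\emph{Proof of (b).} Let $\cE^{\rm cyl}=(1+\cE_K\cG)^{-1}\cE_K$, which is the
Dirichlet form of $\partial K$ on the cylinder, and let $\cG_s(d)=\cG(sd)$. Then
\be
u(sK)-u(K)=-\tfrac12\ln\det\big(1+\cE^{\rm cyl}(\cG_s-\cG)\big).
\label{rel}
\ee
With $d=\xi+i\eta$, the standard integral representation of $\ln\sinh$ gives
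\[
\cG_s-\cG=\int_0^\infty r_s(t)\,(\cos t\xi\cosh t\eta-1)\,dt,\qquad
r_s(t)=\frac2t\Big[\frac1{e^{2\pi t/s}-1}-\frac1{e^{2\pi t}-1}\Big].
\]
Fix $w_0<w_1<2\pi$. For complex $s$ near $1$ we have
$|r_s|\le C|s-1|t^{-2}e^{-w_1t}$. The product $\cos t\xi\cosh t\eta$ is a signed sum
of four terms $h_t(z)h_t(z')$, where $h_t$ is $\cos tx$ or $\sin tx$ times $\cosh ty$
or $\sinh ty$. Center $K$ in $|y|\le w_0/2$ and extend $h_t$ periodically in $y$ by
linear interpolation. The gradient of the extension is at most $Cte^{w_0t/2}$.

Cutting it off to a constant beyond each end of $K$ gives
$\cE^{\rm cyl}(h_t)\le Ct^2e^{w_0t}(1+\ell)$. Plancherel's theorem in $x$ shows that
$\int v(t)|r_s|^{1/2}h_t\,dt$ has energy at most $C|s-1|\int v^2dt$. The Gram operator
of the functions $|r_s|^{1/2}h_t$ therefore has norm at most $C|s-1|$ and trace at
most $C|s-1|(1+\ell)$. The operator in Eq.~\eqref{rel} has the same determinant as
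this Gram operator multiplied by phases, which proves (b).

\emph{Proof of (c).} The Douglas formula, applied on both sides of $\partial K$,
reads
\[
\cE^{\rm cyl}(h)=\tfrac12\iint\big(h(z)-h(z')\big)^2H(dz,dz'),\qquad H\ge0 .
\]
The exterior of $K$ on the cylinder becomes simply connected when the two ends are
added. Map it to the unit disc, sending any chosen point $z_0$ to the center. The
exterior part of $H$ is then $2|\zeta-\zeta'|^{-2}$ times the product of two harmonic
measures from $z_0$. So $H$ is at least half of that product.

Differentiating Eq.~\eqref{rel} gives
\be
\dot u=\frac12\iint k(z-z')\,H(dz,dz'),\qquad
k(d)=1-\mathrm{Re}\,\frac d2\coth\frac d2
=1-\frac{\xi\sinh\xi+\eta\sin\eta}{2(\cosh\xi-\cos\eta)} .
\label{force}
\ee
The last fraction is a weighted mean of $(\xi/2)\coth(\xi/2)\ge1$ and
$(\eta/2)\cot(\eta/2)\le1$, where we use $|\eta|<2\pi$. Hence
$k\ge1-(\xi/2)\coth(\xi/2)\ge-\xi^2/12$, and $\dot u\ge-\cE^{\rm cyl}(x)/12$.
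Extending $x$ by constants beyond the two ends of $K$ shows that
$\cE^{\rm cyl}(x)\le\ell$.

\emph{Proof of (d).} The sets $K$ and $K+2\pi i$ are separated by a horizontal gap of
height $\epsilon$. Take $z_0$ in the middle of the gap, directly above $z_+$. With
probability at least some absolute $p_1>0$, Brownian motion from $z_0$ makes a loop
around $z_+$ while staying within $20\epsilon$ of $z_0$ and below the top of the gap.
It then hits $K$, since $K$ is connected. The same argument applies to $z_-+2\pi i$.

It follows that the pairs with $|d-2\pi i|\le40\epsilon$ have $H$-mass at least
$p_1^2/2$. For these pairs $2\pi-\eta\ge\epsilon$, so
\[
k(d)=\frac{2\pi(2\pi-\eta)}{|d-2\pi i|^2}+O(\epsilon)\ge\frac1{C\epsilon}.
\]
For all other pairs we use $k\ge-\xi^2/12$ in Eq.~\eqref{force}. This proves (d).

\subsection{Fortuin-Kasteleyn clusters}

\subsubsection{Regularity of $\Phi$}

Write $Z_\theta=Z(\theta\hat K)$. By (a) and (b), $|u|\le CD$ whenever $w\le\pi$.
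Therefore $|Z^c-1-c\chi/24|\le CD^4e^{CD}$ for all such $K$. A rotation by $\pi/2$
reverses the sign of $\chi$, so $\E\chi=0$. Since $\hat\ell$ has an exponential tail,
\be
\Phi(\theta)=1+O(\theta^4)\qquad(\theta\to0).
\label{small}
\ee

Next fix $\theta_1>0$. A filling $e^K$ at distance between $1$ and $e$ from the origin
reaches at least to distance $e^{\ell}$. If its angular range exceeds $\theta_1$, its
diameter is bounded below. The annulus bound in (iv) thus gives
$\int_{\theta_1}^{2\pi}\E[Z_\theta^ce^{2a\hat\ell}]\,d\theta<\infty$ for some $a>0$.
By (c), $Z_\theta^c\le Z_{\theta'}^ce^{a\hat\ell}$ for $0<\theta'-\theta<a$.
Averaging over $\theta'$ yields
\be
\E\big[Z_\theta^c\,e^{a\hat\ell}\big]\le\frac{C}{2\pi-\theta},\qquad
\theta_1\le\theta<2\pi .
\label{tail}
\ee
With (b), this shows that $\Phi$ is real analytic on $(0,2\pi)$ and may be
differentiated under the mean.

\subsubsection{The corner function}

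Let $\nu_*<\infty$ be the number per scale of fillings that meet every ray from the
origin. At a vertex with $n$ edges each of them has $n_v-1=n-1$. For any other
filling, $(n_v-1)_+$ is the number of sectors covered completely by its angular range.
Equation~\eqref{angle} then gives
\[
[J_v]=(n-1)\nu_*+\sum_jm(\gamma_j),\qquad
m(\gamma)=\cA\int_\gamma^{2\pi}(\theta-\gamma)\,\frac{\Phi(\theta)}{\theta^3}\,d\theta,
\]
and in particular $[J_e]=\nu_*+2m(\pi)$. We assign half of $[J_e]$ to each end of $e$
and use $\sum_j\gamma_j=2\pi$ at each vertex. Equation~\eqref{bJ} becomes
$b_\Gamma=\sum_jF(\gamma_j)$ with
\[
F(\gamma)=m(\pi)-m(\gamma)+\nu_*\frac{\gamma-\pi}{2\pi}.
\]
Thus $F(\pi)=0$ and $F''=-\cA\Phi/\gamma^3=-\cA f''$.

The remaining constant is fixed by two lines that cross at an angle $\gamma$. For
this vertex, $(n_v-1)_+$ is the sum of the corresponding quantities for the two lines
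and the indicator that both lines are met. The translations of $K$ that meet both
lines fill an area $w_ew_{e'}/\sin\gamma$. Hence
\[
2F(\gamma)+2F(\pi-\gamma)=-\frac{[w_ew_{e'}]}{\sin\gamma}.
\]
Since $|w_e-w_{e'}|\le\gamma D$, we have
$[w_ew_{e'}]=\cA-\frac12[(w_e-w_{e'})^2]=\cA+O(\gamma^2)$. It follows that
$F(\gamma)=-\cA/(2\gamma)+O(\gamma)$. By Eq.~\eqref{small}, the affine function
$F+\cA f$ vanishes at $\gamma=0$. Together with $F(\pi)=0$ this gives
Eq.~\eqref{new} and proves Result~1.

\subsubsection{Sheared squares}

From now on $c>0$. We first show that $\Phi$ is singular at $2\pi$, where the two
ends of a cluster can almost touch behind the corner.

Let $\mathcal C_\epsilon$ be the event that a diameter of $\hat K$ makes an angle of
at most $\epsilon/2$ with the vertical. On this event $w\ge D\cos(\epsilon/2)$, so
rotation invariance gives, for small $\epsilon$,
\[
\mathbf P(\mathcal C_\epsilon)\ge
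\frac{\epsilon}{2\pi}\cos^2\frac\epsilon2\;\frac{[D^2]}{[w^2]}\ge\frac\epsilon{10}.
\]
On $\mathcal C_\epsilon$ we also have $\hat\ell\le2$, and the endpoints of the
diameter satisfy $|z_+-z_--i|\le\epsilon$. Property (d) therefore applies to
$\theta\hat K$ whenever $\epsilon\le2\pi-\theta<\epsilon_0$, and it gives
\[
\partial_\theta\ln Z_\theta\ge\frac{\delta_0}{2\pi(2\pi-\theta)}-\frac{\hat\ell}{12}.
\]
We integrate from $Z_0=1$, using (c) for smaller $\theta$. This yields
$Z^c_{2\pi-\epsilon}\ge\epsilon^{-\delta}/C$ on $\mathcal C_\epsilon$, where
$\delta=c\delta_0/2\pi>0$. By decreasing $\delta_0$ we may assume $\delta<1$. Using
(c) off $\mathcal C_\epsilon$, we find at $\theta=2\pi-\epsilon$ that
\[
\Phi'(\theta)=c\,\E\big[Z_\theta^c\,\partial_\theta\ln Z_\theta\big]
\ge\frac{\epsilon^{-\delta}}C-\frac c{12}\,\E\big[\hat\ell Z_\theta^c\big].
\]
The last mean is controlled by Eq.~\eqref{tail} and the inequality
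$a\hat\ell\le\ln(1/\epsilon)+\epsilon e^{a\hat\ell}$. For small $\epsilon$ we obtain
\be
\Phi'(2\pi-\epsilon)\ge C_1\epsilon^{-\delta}-C_2\ln(1/\epsilon)\,\Phi(2\pi-\epsilon).
\ee
The integrating factor of this inequality is $1+O(\epsilon\ln(1/\epsilon))$. Hence
$\Phi(2\pi-\epsilon)$ has a limit $\Phi_*\in(0,\infty]$. If the limit is finite,
\be
\Phi_*-\Phi(2\pi-\epsilon)\ge\epsilon^{1-\delta}/C
\label{sing}
\ee
for all small $\epsilon$.

A sheared square has two sectors of each of the angles $\gamma$, $\pi-\gamma$,
$\pi+\gamma$ and $2\pi-\gamma$. The difference $\Delta(\gamma)=b_\Gamma-\beta A_\Gamma$
is real analytic on $(0,\pi)$, so it is enough to show that it has no zeros near
$\gamma=0$. If $\beta\ne12\cA/\pi$, then $\Delta$ diverges like $1/\gamma$. If
$\beta=12\cA/\pi$, then Eqs.~\eqref{new} and \eqref{small} give
\be
-\frac{\Delta''(\gamma)}{2\cA}=\frac{\Phi(2\pi-\gamma)-1}{(2\pi-\gamma)^3}
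+2\,\frac{\Phi(\pi)-1}{\pi^3}+O(\gamma).
\ee
The right side has a limit, possibly infinite, as $\gamma\to0$. If that limit is zero,
Eq.~\eqref{sing} makes the right side strictly negative for small $\gamma$, because
$\gamma^{1-\delta}$ dominates $O(\gamma)$. In every case $\Delta''$ has a fixed
nonzero sign near $0$, so the zeros of $\Delta$ cannot accumulate there. This proves
Result~2.

\subsection{Spin clusters}

\subsubsection{Contours in the bulk}

The logarithms of the conformal radii of successive CLE$_\kappa$ loops around a point
form a random walk with known steps \cite{ssw}. Its mean step gives the number per
scale of loops that wind around the point,
\be
\nu(\kappa)=\frac{4-\kappa}{4\pi}\cot\frac{4\pi}\kappa .
\ee
Consider the outer boundaries of clusters of one color that surround the origin. By
Ref.~\onlinecite{clwz}, their intensity is that of the CLE$_g$ loops surrounding the
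origin, divided by $(g/2)\sin^2(\pi g/2)/\sin^2(4\pi/g)$. By translation invariance
the same relation holds for all outer boundaries. Fact (ii) also identifies the
CLE$_g$ intensity with a multiple of the SLE$_g$ loop measure \cite{acsw}.

The fillings of spin clusters therefore have an intensity proportional to $\mu$. By
Eq.~\eqref{bJ}, $b_\Gamma^{\rm spin}/b_\Gamma=\nu_{\rm spin}/\nu_{\rm FK}$ for every
contour. Here $\nu_{\rm spin}$ and $\nu_{\rm FK}=[\mathrm{area}]$ count, per scale,
the fillings that contain the origin. Summing over colors gives
\be
\nu_{\rm spin}=\frac{(4-g)\sin(8\pi/g)}{4\pi g\sin^2(\pi g/4)} .
\label{nuspin}
\ee

For FK clusters $\nu_{\rm FK}=(\nu_1+\nu_0)/2$. The term $\nu_1=\nu(16/g)$ counts
loops that wind around the origin. The term $\nu_0$ counts loops that enclose it in a
sealed fjord, with winding number zero. We show that $\nu_0/\nu_1=\alpha-1$, where
$\alpha=4/g$.

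We use the welding theorem of Ref.~\onlinecite{acsw}. A $\sqrt g$-quantum sphere
carrying an independent SLE$_{16/g}$ loop is, up to normalization, obtained by welding
two trees of quantum discs. Their common boundary length $T$ has weight
$T^{-3-2/\alpha}dT$. Given $T$, the trees are independent. The discs of each tree have
perimeters $T^{1/\alpha}\lambda_i$, where the $\lambda_i$ are the jumps of a spectrally
positive $\alpha$-stable excursion of unit duration. Given the perimeters, the discs
are independent, with mean area proportional to the squared perimeter.

Mark two points by quantum area and send them to $0$ and $\infty$, with a uniformly
distributed dilation and rotation. The field is then the Liouville field with a charge
$\sqrt g$ at each point, independent of the loop \cite{ahs}. Change the charge at
$\infty$ to $4/\sqrt g$ by the Girsanov reweighting of Refs.~\onlinecite{ahs,acsw}.
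This reweighting involves only the outer disc, so for the other discs it acts as a
function of the outer perimeter. It leaves the law of the loop unchanged, because both
charges have conformal weight one.

The two charges now sum to twice the background charge, so the constant mode of the
field has Lebesgue distribution. The event that the outer perimeter lies in $[1,e]$
thus has the same mass for every loop, and $\nu_0/\nu_1$ can be computed on this
event. The marked points lie in opposite trees for $\nu_1$, and in different discs of
one tree for $\nu_0$. Let $i$ label the outer disc and $j$ the disc containing $0$.
The mean area of disc $j$ turns the weight into $\lambda_j^2T^{-3}dT$. Integrating
over $T$ at fixed $T^{1/\alpha}\lambda_i$ produces a factor $\lambda_i^{2\alpha}$.
Therefore
\be
\frac{\nu_0}{\nu_1}=
\frac{\big\langle\sum_{i\ne j}\lambda_i^{2\alpha}\lambda_j^2\big\rangle}
{\big\langle\sum_i\lambda_i^{2\alpha}\big\rangle\big\langle\sum_j\lambda_j^2\big\rangle}.
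\ee

The excursion has the same jumps as the stable bridge \cite{chaumont}. Let $\varrho$
be the density of the stable process at unit time. By the Palm formula, one jump of
the bridge has intensity $C\lambda^{-1-\alpha}\varrho(-\lambda)/\varrho(0)$. Two
distinct jumps have intensity
$C^2(\lambda\lambda')^{-1-\alpha}\varrho(-\lambda-\lambda')/\varrho(0)$, with the same
$C$. In the standard normalization, and with $\Gamma$ and $B$ now denoting Euler's
functions,
\[
M(s)=\int_0^\infty\lambda^{s-1}\varrho(-\lambda)\,d\lambda
=\frac{\Gamma(s)}{\alpha\,\Gamma(1+(s-1)/\alpha)},\qquad
\varrho(0)=\frac1{\alpha\,\Gamma(1-1/\alpha)} .
\]
It follows that
\[
\frac{\nu_0}{\nu_1}=\frac{B(\alpha,2-\alpha)M(2)\varrho(0)}{M(\alpha)M(2-\alpha)}
=\alpha-1,
\]
and hence
\be
\nu_{\rm FK}=\frac2g\,\nu(16/g)=-\frac{2(4-g)}{\pi g^2}\cot\frac{\pi g}4 .
\label{nuFK}
\ee
At $Q=4$ there are no fjords, and $\nu_{\rm FK}=1/(2\pi^2)$ is the limit of this
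expression. As a check, $\nu_1/(\nu_0+\nu_1)=g/4$ agrees with the boundary-filling
limit of the winding probability found in Ref.~\onlinecite{lsyz}. Dividing
Eq.~\eqref{nuspin} by Eq.~\eqref{nuFK} gives Eq.~\eqref{ratio}.

\subsubsection{Line segments at a free boundary}

A cluster that touches the boundary in a set of span $s<L$ meets a segment of length
$L$ for translations of measure $L+s$. The coefficient of $\ln L$ is thus the number
per scale of clusters that touch both halves of the boundary line.

The boundary-touching clusters of one color are separated from the others by the
boundary conformal loop ensemble with parameters $g$ and $-g/2$ \cite{msw,lsyz}. Its
branch from $0$ to $\infty$ is SLE$_g(\rho_-;\rho_+)$ with $\rho_-=-g/2$ and
$\rho_+=3g/2-6$. Each cluster of that color touching both half-lines corresponds to
one round trip of the branch between them.

Let $W$ be the driving function, $V_\pm$ the force points and
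$X=(W-V_-)/(V_+-V_-)$. The clock $\ln(V_+-V_-)$ equals the logarithm of the size of
the hull up to a bounded error. In this clock, It\^o's formula gives $X$ the generator
\[
\frac g4\Big\{X(1-X)\partial_X^2+\big[a_-(1-X)-a_+X\big]\partial_X\Big\},\qquad
a_-=\frac4g-1,\quad a_+=3-\frac8g ,
\]
with reflection at both ends. The mean duration of a round trip is the length of
$[0,1]$ in natural scale times the mass of the speed measure:
\[
\frac4g\,B(1-a_-,1-a_+)\,B(a_-,a_+)=\frac{4\pi}{(4-g)\sin(8\pi/g)} .
\]
Its inverse is the number per scale for one color, and multiplying by $Q$ gives
Eq.~\eqref{bdry}. This completes the derivation of Result~3.

Equation~\eqref{bdry} is exactly $Q$ times the continuation $g\to16/g$ of the FK
boundary formula \cite{yu}. Reference~\onlinecite{kewi} had noticed this factor as a
rough feature of the data. Table~\ref{table} compares Result~3 with those data. Seven
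of the eight entries agree within one quoted error. The remaining one, for squares at
$Q=3$, is high by about $2.6$ errors.

\begin{table}[tb]
\caption{Result 3 compared with the simulations published in Ref.~\onlinecite{kewi}.
The measured $\mathcal R$ are quotients of the spin and FK amplitudes given there,
with errors added in quadrature. The boundary amplitude is $\beta_s=8b^{\rm spin}$.
\label{table}}
\begin{tabular}{l|l|l}
$Q$ & 2 & 3\\ \hline\hline
$\mathcal R$, squares & $0.647(11)$ & $0.958(16)$\\
$\mathcal R$, lines & $0.658(17)$ & $0.918(23)$\\
$\mathcal R$, crosses & $0.654(14)$ & $0.907(20)$\\ \hline
analytic continuation & $0.325$ & $0.552$\\
Eq.~\eqref{ratio} & $0.6495$ & $0.9152$\\ \hline\hline
$\beta_s$, measured & $1.080(57)$ & $1.245(47)$\\ \hline
analytic continuation & $0.5513$ & $0.4036$\\
Eq.~\eqref{bdry} & $1.1027$ & $1.2109$
\end{tabular}
\end{table}

\section{Discussion}
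\label{sec:disc}

The corner term in the cluster number depends only on the scaling limit, and it is a
sum over sectors. For $Q>1$, however, its angular dependence is not that of the corner
free energy. The reason is that the weight of a cluster changes by $Z^c$ when the
plane is mapped to the cylinder, and this factor is trivial only at $c=0$. Spin and FK
clusters share the same modified angular dependence, because their outer boundaries
have the same shapes. They differ in the number of such boundaries per scale, which
analytic continuation does not capture.

Equation~\eqref{small} suggests why simulations have not resolved the failure of
Eq.~\eqref{old}. The correction starts only at fourth order in the angle. For a disc
of diameter $\theta$, Eq.~\eqref{Z} gives $\ln Z=\theta^4/4608+\dots$, which is about
$0.02$ at $\theta=\pi$. This points to deviations comparable to the published errors,
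but it is only an indication. We have not evaluated $\Phi$ or $\cA$ in closed form,
and Result~2 neither bounds the size of the deviation nor locates the exceptional
angles. Equation~\eqref{angle} offers a direct test, since it determines $\Phi$ from
the angular ranges of clusters seen from a point.

Results 1 and 2 rest on the convergence theorem (i), which for general $Q$ is at
present available as a preprint. We have not treated $Q<1$, where $c<0$ and the
estimates leading to Eq.~\eqref{sing} do not apply. Spin clusters at $Q=4$ also lie
outside the coloring construction used here, although Eq.~\eqref{ratio} tends to one
in that limit.

\end{document}
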